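# Coulomb Singularities, Two-Beam Resonances and Floquet Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the band structure of a crystal determine the crystal? We prove that it does for periodic potentials in dimension two or three with one Coulomb singularity per cell: every real square-integrable potential with the same Floquet spectrum arises by a translation and possibly an inversion. No genericity, symmetry or smallness is assumed of the lattice or of the regular part of the potential. We obtain the same conclusion for centrosymmetric crystals such as rock salt and the cubic perovskite SrTiO₃. We also complete the Cobb–Faust–Kretschmer classification of the periods that admit a nonzero discrete potential Floquet isospectral to zero. The main proofs use the singularity as a reference wave at high-energy resonances of the complex Bloch variety.

## 1. Introduction

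Let $\Gamma\subset\mathbb R^d$ be a lattice, let $\Lambda=\{\gamma:\gamma\cdot\Gamma\subset2\pi\mathbb Z\}$, and let $V(x)=\sum_{\gamma\in\Lambda}\hat V(\gamma)e^{i\gamma\cdot x}$ be a real potential in $L^2(\mathbb R^d/\Gamma)$, where $d\le3$. Its band structure is the family of spectra of the operators
$$H_V(k)=(-i\nabla+k)^2+V\quad\text{on }L^2(\mathbb R^d/\Gamma),\qquad k\in\mathbb R^d.$$
Two potentials are *Floquet isospectral* if these spectra agree, with multiplicities, for all $k$; see the survey [Ku]. The central inverse problem of the subject is the following.

> $(*)$ Given $V$, find all real potentials Floquet isospectral to $V$.

The potentials $V(\pm x+x_0)$ are always solutions. We call $V$ *rigid* if there are no others in $L^2$. In dimension one the solutions form a torus, typically of infinite dimension [MT], and separable potentials inherit this flexibility [GK].

Eskin, Ralston and Trubowitz [ERT] discovered that higher dimensions behave differently: certain analytic potentials have only finitely many solutions up to translation. Waters [Wa] extended this to a dense class of analytic potentials in the plane, and Veliev [Ve] reconstructed a dense class of smooth potentials in dimension three. For discrete operators, generic potentials are determined up to symmetry [Kap, GKT, Sa].

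These results concern generic or specially constructed potentials, and the continuous ones require smoothness. The potential of an actual crystal is neither generic nor smooth, since it has a Coulomb singularity at each nucleus. Our main theorem solves $(*)$ for all potentials with one such singularity per cell.

**Theorem A.** *Let $d\in\{2,3\}$, let $\Gamma$ be any lattice, and let $V$ be a real potential with*
$$\hat V(\gamma)=a|\gamma|^{-2}+b|\gamma|^{-4}+O(|\gamma|^{-5}),\qquad a,b\in\mathbb R,\quad a\ne0.$$
*Then $V$ is rigid.*

The first term is the periodized Coulomb potential, which behaves like $1/|x|$ for $d=3$ and like $\log|x|$ for $d=2$. In dimension three the second term allows the cusp $|x|$ produced by screening. The remainder may be any real periodic $C^5$ function. Nothing is assumed about the singularities of the competing potential.

For symmetric crystals we can allow several nuclei and a rougher remainder.

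**Theorem B.** *Let $d\in\{2,3\}$, and let $V$ be real and even with*
$$\hat V(\gamma)=|\gamma|^{-2}\big(F(\gamma)+o(1)\big),\qquad F(\gamma)=\sum_{j=1}^{N}Z_je^{-i\gamma\cdot x_j},$$
*where $x_1=0$ and the $Z_j$ are nonzero real numbers of the same sign. If $\inf_\Lambda|F|>0$, then $V$ is rigid.*

The function $F$ is the nuclear structure factor. Up to a constant, it takes the values $Z_1\pm Z_2$ for rock salt and caesium chloride, and the values $84,52,40,8$ for SrTiO₃.

Our starting point was the work of Cobb, Faust and Kretschmer [CFK] on the discrete form of $(*)$ with $V=0$ and complex competitors. Extending [FL+], they showed that a nonzero solution exists if some period exceeds $3$. They also showed that none exists if all periods are at most $3$ and at most two equal $3$. We settle the cases they left open.

**Theorem C.** *There is a nonzero complex $q_1\mathbb Z\oplus\dots\oplus q_d\mathbb Z$-periodic potential on $\mathbb Z^d$ Floquet isospectral to $0$ if and only if some $q_j>3$.*

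We now sketch the proof of Theorem A. Two sheets of the free Bloch variety cross where $k^2=(k+\gamma)^2$. The potential opens this crossing, and the size of the opening is a spectral invariant. For large $\gamma$, it measures the product of two Bloch waves at the nucleus. We choose $k$ so that these are Bloch waves of one-dimensional averages of $V$. The leading asymptotics then give the Dirichlet spectra of all the averages, which leaves infinitely many signs undetermined. A cross ratio of four openings cancels the leading term and shows that the signs can only be reversed all at once. That reversal is the inversion.

Several ingredients are borrowed. Large complex quasimomenta go back to Thomas [Th], and the reduction to averages to [ERT]. Resonances are analyzed for smooth potentials in [KT, FKT, Ve], and also for singular ones in [Kar]. Our decay estimate follows the one-dimensional pattern of [DM, Pö], and Lemma 2.2 is a form of Hochstadt's formula [Ho]. Recovering phases from a known strong scatterer, or from gaps of the dispersion surface [MMHG], is a familiar idea in crystallography.

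Section 2 collects background on averaged potentials and Hill operators. Section 3 proves Theorems A and B. Section 4 proves Theorem C and comments on what remains open.

## 2. Background and Notation

We regard $H_V(k)$ as the matrix $(k+\xi)^2\delta_{\xi\xi'}+\hat V(\xi-\xi')$ on $\ell^2(\Lambda)$. We also write $V$ for the convolution matrix and $\delta_\xi$ for the basis vectors. All dot products are bilinear, and a star marks a left eigenvector, never a complex conjugate. Put $\langle\xi\rangle=1+|\xi|$ and $\xi^\circ=\xi/|\xi|$.

For a diagonal matrix $G$, identified with a sequence,
$$\|GV\|_{\ell^1\to\ell^1}\le\|G\|_2\|\hat V\|_2=\|VG\|_{\rm HS}.\tag{2.1}$$

### 2.1. Averaged potentials

For a subspace $\Pi$ spanned by vectors of $\Lambda$, let $V_\Pi=\sum_{\gamma\in\Lambda\cap\Pi}\hat V(\gamma)e^{i\gamma\cdot x}$, viewed as a potential on $\Pi$.

**Lemma 2.1.** *If $V$ and $W$ are Floquet isospectral, then $H_V(k)$ and $H_W(k)$ have the same spectrum for all $k\in\mathbb C^d$. Moreover, $V_\Pi$ and $W_\Pi$ are Floquet isospectral, and $\hat V(0)=\hat W(0)$.*

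*Proof.* For $k$ in a ball and $C$ large, (2.1) shows that $(H_V(k)+C)^{-1}=G(1+VG)^{-1}$, where $G(\xi)=((k+\xi)^2+C)^{-1}$. This resolvent is Hilbert–Schmidt and analytic in $k$. The determinants $\det_2(1-\mu(H(k)+C)^{-1})$ for $V$ and $W$ agree for real $k$, hence for complex $k$.

By induction we may assume that $\Pi$ has codimension one, with unit normal $e$. Take $k=k_0+i\tau e$ with $k_0\in\Pi$, and add $\tau^2$ to the operator. Then
$$G(\xi)=\big((k_0+\xi)^2+C+2i\tau e\cdot\xi\big)^{-1}.$$
As $\tau\to\infty$, this converges in $\ell^2$ to its restriction to $\Pi$. So the resolvent converges in Hilbert–Schmidt norm to that of $H_{V_\Pi}(k_0)$, extended by zero, and the determinants converge. The case $\Pi=0$ gives the last claim. ∎

From now on we subtract the common mean and assume $\hat V(0)=\hat W(0)=0$.

### 2.2. Hill operators

For primitive $\alpha\in\Lambda$, put
$$q(t)=q^V_\alpha(t)=|\alpha|^{-2}\sum_n\hat V(n\alpha)e^{int},\qquad h(\kappa)=(-i\partial_t+\kappa)^2+q\quad\text{on }\mathbb T=\mathbb R/2\pi\mathbb Z.$$
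We recall some standard facts from [Ea, PT].

Let $y_1,y_2$ solve $-y''+qy=\lambda y$ with initial data $(1,0)$ and $(0,1)$. Put
$$\mathcal D(\lambda)=y_1(2\pi)+y_2'(2\pi),\qquad s(\lambda)=y_2(2\pi).$$
By Lemma 2.1, $q_\alpha^V$ and $q_\alpha^W$ have the same discriminant $\mathcal D$. The zeros $\mu_n=n^2/4+O(1)$ of $s$ are the Dirichlet eigenvalues. The numbers $\nu_n=y_2'(2\pi,\mu_n)$ satisfy
$$\nu_n+\nu_n^{-1}=\mathcal D(\mu_n),\qquad \nu_n=(-1)^n+O(1/n),$$
and $|\dot s(\mu_n)|\asymp n^{-2}$. The reflection $\check q(t)=q(-t)$ preserves $\mathcal D$ and $s$ and inverts every $\nu_n$.

When $|\alpha|\operatorname{Im}\kappa$ is large, $h(\kappa)$ has a unique eigenvalue $\lambda(\kappa)$ within $|\alpha|^{-2}$ of $\kappa^2$. Its right and left eigenvectors $u,u^*$, normalized by $u_0=u_0^*=1$, tend to $\delta_0$ in $\ell^1$ as $\operatorname{Im}\kappa\to\infty$. They give the Floquet solutions
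$$\psi_+=\sum_nu_ne^{i(\kappa+n)t},\qquad \psi_-=\sum_nu_n^*e^{-i(\kappa+n)t}.$$
With $m_\pm=\psi_\pm'(0)/\psi_\pm(0)$, we have
$$\frac{\psi_+(0)\psi_-(0)}{u^*\cdot u}=-\frac{2\pi s}{\dot{\mathcal D}},\qquad m_+-m_-=\frac{2i\sin2\pi\kappa}{s},\qquad \mathcal M:=m_++m_-=\frac{y_2'(2\pi)-y_1(2\pi)}{s}.\tag{2.2}$$
The function $\mathcal M$ changes sign under reflection, and its residue at $\mu_n$ is $(\nu_n-\nu_n^{-1})/\dot s(\mu_n)$. Also $\mathcal M(\lambda(\kappa+J))\to0$ as $J\to\infty$.

**Lemma 2.2.** *Let $q,\tilde q\in L^2(\mathbb T)$ be real, with mean zero and the same function $s$. Write $f_n=y_2(\cdot,\mu_n)$ and $\tilde f_n=\tilde y_2(\cdot,\mu_n)$. Then, for $0\le t\le2\pi$,*
$$\int_0^t(\tilde q-q)=2\sum_{n\ge1}\frac{\nu_n^{-1}-\tilde\nu_n^{-1}}{\dot s(\mu_n)}\,f_n(t)\tilde f_n(t).$$

*Proof.* Let $w$ be the solution with $w(2\pi)=0$ and $w'(2\pi)=1$. For $\lambda=\omega^2$,
$$y_2(t)=\frac{\sin\omega t}{\omega}-\frac{\cos\omega t}{2\omega^2}\int_0^tq+o\big(e^{|\operatorname{Im}\omega|t}|\omega|^{-2}\big),$$
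and $w$ has the analogous expansion from the right endpoint. On the circles $|\omega|=n/2+1/4$, these give
$$\frac{y_2\tilde w-w\tilde y_2}{s}=-\frac1{2\lambda}\int_0^t(\tilde q-q)+o(1/\lambda).$$
Now sum the residues, using $w=f_n/\nu_n$ at $\lambda=\mu_n$. ∎

If the discriminants also agree, then $\tilde\nu_n=\nu_n^{\pm1}$. These are the signs mentioned in the introduction. The next lemma says that changing some of them alters $q$ no more than changing all of them does.

**Lemma 2.3.** *In Lemma 2.2, assume also that the discriminants agree, that $q\in H^3(0,2\pi)$ is continuous on $\mathbb T$, and that $\check q-q\in H^4(\mathbb T)$. Then $\tilde q-q\in H^4(\mathbb T)$. If $\|q\|_{H^3(0,2\pi)}+\|\tilde q\|_{L^2}$ is below an absolute constant, then*
$$\|\tilde q-q\|_{H^4}\le C\|\check q-q\|_{H^4}$$
*with an absolute constant $C$.*

*Proof.* Define $c_n=O(1/n)$ and $\varphi_n$ by
$$c_n=\frac{4(\nu_n^{-1}-\nu_n)}{n^2\dot s(\mu_n)},\qquad \tfrac12n^2f_n\tilde f_n=1-\cos nt+\varphi_n.$$
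Let $I=\{n:\tilde\nu_n\ne\nu_n\}$. Modulo constants, Lemma 2.2 reads
$$\int_0^t(\tilde q-q)=\sum_{n\in I}c_n(\varphi_n-\cos nt).\tag{2.3}$$

Suppose that $q,\tilde q$ have norm at most $B$ in $H^{r-2}(0,2\pi)$, where $2\le r\le5$. The function $e_n=\frac n2f_n-\sin\frac{nt}2$ satisfies $e_n=O(B/n)$, $e_n'=O(B)$ and
$$e_n''=-\tfrac{n^2}4e_n+\big(q-\mu_n+\tfrac{n^2}4\big)\big(\sin\tfrac{nt}2+e_n\big).$$
Differentiating this equation and applying the product rule gives
$$\|\varphi_n\|_{H^{r'}(0,2\pi)}\le CBn^{r'-1},\qquad 0\le r'\le r,\tag{2.4}$$
uniformly for bounded $B$.

At either endpoint, the derivatives of $f_n\tilde f_n$ of orders $0,\dots,4$ are, as far as they exist,
$$0,\quad0,\quad2f_n'\tilde f_n',\quad0,\quad4(q+\tilde q-2\mu_n)f_n'\tilde f_n'.$$
Thus $\varphi_n\in H^r(\mathbb T)$ whenever $\nu_n\tilde\nu_n=1$. For $r=5$ this also requires $q+\tilde q$ to be continuous on $\mathbb T$.

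First take $\tilde q=\check q$. Then $\nu_n\tilde\nu_n=1$ for all $n$, and we may sum over all $n$ in (2.3). Let $h^r$ be the space of sequences with $(n^rc_n)\in\ell^2$. Taking cosine coefficients gives $(1-K)c\in h^5$, with norm at most $C\|\check q-q\|_{H^4}$. Here the $n$-th column of $K$ consists of the cosine coefficients of $\varphi_n$.

By (2.4), $K$ is Hilbert–Schmidt on both $h^0$ and $h^5$, with norm $O(B)$. After finitely many columns are removed, its norm on both spaces is below $1/2$. The removed columns lie in $h^5$, so $c\in h^5$. If $B$ is small, no columns need to be removed, and $\|c\|_{h^5}\le C\|\check q-q\|_{H^4}$.

Now return to the given $\tilde q$. Apply (2.3) and (2.4) with $r=2,3,4,5$ in turn. Each step gives $\|\tilde q-q\|_{H^{r-1}(\mathbb T)}\le C\|c\|_{h^5}$, which supplies the hypotheses for the next step. ∎

## 3. Proof of Main Results

Throughout this section, $V$ and $W$ are real and Floquet isospectral, $W\in L^2$, and $\hat V(\gamma)=O(|\gamma|^{-2})$. Unless stated otherwise, $d=2$. Objects defined for $V$ are defined in the same way for $W$.

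### 3.1. Two-beam resonances

Fix $L\ge2$ and a large number $M$. Let $\gamma\in\Lambda$ with $\rho=|\gamma|\ge M$. For $(k,\lambda)\in\mathbb C^3$, put
$$D(\xi)=(k+\xi)^2-\lambda,\qquad z=D(0),\qquad z'=D(\gamma).$$
A *slice* is a set $\{(k,\lambda):k\cdot e=\zeta,\ |z|,|z'|\le1\}$, where $e$ is a real unit vector and
$$|e\cdot\gamma^\perp|\ge\rho/L,\qquad|\operatorname{Im}\zeta|\ge M,\qquad|\zeta|\le L\rho.$$
Since $2k\cdot\gamma=z'-z-\rho^2$, the pair $(z,z')$ gives coordinates on a slice. There $|k|\asymp\rho$, and $k$ varies by $O(1/\rho)$.

Let $G=1/D$ off $\{0,\gamma\}$, and let $G=0$ at these two points. Put $r(\xi)=\min(|\xi|,|\xi-\gamma|)$. Constants in this subsection do not depend on $M$ or $\rho$.

**Lemma 3.1.** *On a slice, $|D(\xi)|\ge cMr(\xi)$ and $\|G\|_2^2\le C/M$. Moreover,*
$$\sum_{r(\xi)\ge R}|G(\xi)|^2\le C\Big(\frac1R+\frac{\log\rho}\rho\Big),\qquad\sum_{R\le r(\xi)<2R}|G(\xi)|\le C\Big(1+\frac{R\log(2+R)}{\rho+R}\Big).$$

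*Proof.* Let $d_1(\xi)$ be the distance to the circle through $0$ centred at $-\operatorname{Re}k$. Let $d_2(\xi)$ be the distance to the line $\mathbb R\gamma$. We have $D=z+\xi^2+2k\cdot\xi$ and $|\operatorname{Im}k\cdot\gamma|\le1$. Hence
$$|\operatorname{Re}D|\ge c(\rho+r)d_1-1,\qquad|\operatorname{Im}D|\ge Md_2-C(1+r/\rho).$$
The line meets the circle at $0$ and within $C/\rho$ of $\gamma$, at an angle bounded below. So $r\le C(d_1+d_2+1/\rho)$. For large $M$ and $\xi\ne0,\gamma$, it follows that
$$|D|\ge c\big(Mr+(\rho+r)d_1\big).$$

For each integer $j\ge0$, at most $CR$ lattice points have $r<2R$ and $j\le d_1<j+1$. There are none once $j>2R+1$. Summing over $j$ gives the last estimate. It also bounds the sum of $|G|^2$ over the same shell by
$$\frac C{M^2R}+\frac C{M(\rho+R)}.$$
Summation over dyadic $R$ gives the remaining estimates. ∎

Put $\varepsilon=M^{-1/2}$. By (2.1), the entries of
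$$T=\sum_{n\ge0}(-1)^nV(GV)^n$$
are absolutely convergent. The entry $T_{\xi'\xi}$ is a sum over paths from $\xi$ to $\xi'$, with a factor $\hat V$ for each step and a factor $-G$ for each interior vertex.

Let $w(\xi)=\min(\langle\xi\rangle^2,\sigma)$ with $1\le\sigma\le\infty$. For any $S\subset\Lambda$,
$$\sum_{\substack{\text{paths from }\xi\text{ to }\xi'\\\text{with an interior vertex in }S}}|\text{weight}|\ \le\ C\,\|G1_S\|_2\,\frac{\sup w|\hat V|}{w(\xi'-\xi)}.\tag{3.1}$$
Indeed, a path with $n+1$ steps has a step $\eta$ with $w(\eta)\ge(n+1)^{-2}w(\xi'-\xi)$. Bound that step by the supremum, and sum the two remaining pieces by (2.1). This produces the convergent series $\sum_n(n+1)^4(C\varepsilon)^{n-1}$.

Eliminate all coordinates except $0$ and $\gamma$. On a slice, $\lambda$ is then an eigenvalue of $H_V(k)$ if and only if $XX'=P$, where
$$X=z+T_{00},\qquad X'=z'+T_{\gamma\gamma},\qquad P=T_{\gamma0}T_{0\gamma}.$$
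Since $T_{00},T_{\gamma\gamma}=O(\varepsilon)$, the functions $X,X'$ have a unique common zero. We call it the *crossing point*. At this point, define
$$\mathcal I=\frac P{NN'},\qquad N=-\partial_\lambda X,\qquad N'=-\partial_\lambda X'.$$
Differentiation gives $N=u^*\cdot u=1+O(\varepsilon)$, where $u=\delta_0-GT\delta_0$ and $u^*$ is formed with the transpose of $T$. The same holds for $N'$.

**Lemma 3.2.** *Let $\Theta$ be the maximum of $|P^V|+|P^W|$ on a slice. For large $M$ and $\rho$, the two crossing points differ by $O(\Theta)$ in the coordinates $(z,z')$, and $\mathcal I^V-\mathcal I^W=O(\Theta^2)$.*

*Proof.* Write the curve $X'=0$ as $z'=g(z)$, and the curve $X=0$ as $z=g_1(z')$. For $|z|=1/2$, the equation $XX'=P$ has a unique root with $|z'|\le1/4$, namely
$$\phi(z)=g(z)+\frac{P}{X\,\partial_{z'}X'}\big(z,g(z)\big)+O(\Theta^2).$$
By Lemma 2.1, $\phi$ is the same for $V$ and $W$. The maximum principle gives $g^V-g^W=O(\Theta)$ on the disc, and likewise for $g_1$. So the crossing points, and the slopes $\dot g,\dot g_1$ there, agree up to $O(\Theta)$.

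By the residue theorem,
$$\frac1{2\pi i}\oint\phi\,dz=\frac P{\mathcal J}+O(\Theta^2),$$
where $\mathcal J$ is the Jacobian of $(X,X')$ and the quotient is evaluated at the crossing point. Finally, $-\partial_\lambda=\partial_z+\partial_{z'}$, so
$$\frac{\mathcal J}{NN'}=\frac{1-\dot g\dot g_1}{(1-\dot g)(1-\dot g_1)}.$$
The claim follows. ∎

**Lemma 3.3.** *We have $|\hat W(\gamma)|=|\hat V(\gamma)|+o(|\gamma|^{-2})$. In particular, $\Theta=O(\rho^{-4})$ on every slice.*

*Proof.* Use the slice with $e\perp\gamma$ and $\zeta=iM$. For finite $\sigma$, the number $S_\sigma=\sup w|\hat W|$ is finite. By (3.1), $T^W_{\gamma0}$ and $T^W_{0\gamma}$ differ from $\hat W(\gamma)$ and its conjugate by at most $\mathcal E=C\varepsilon S_\sigma/w(\gamma)$.

If $|\hat W(\gamma)|\ge2\mathcal E$, Lemma 3.2 gives
$$|\hat W(\gamma)|^2\le C\rho^{-4}+C|\hat W(\gamma)|^4.$$
Since $\hat W(\gamma)\to0$, this implies $|\hat W(\gamma)|\le C\rho^{-2}$ for large $\rho$. In either case, $w(\gamma)|\hat W(\gamma)|\le C+C\varepsilon S_\sigma$ outside a finite set independent of $\sigma$. For small $\varepsilon$, this bounds $S_\sigma$ uniformly in $\sigma$. Thus $\hat W(\gamma)=O(\rho^{-2})$.

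Now Lemma 3.2 and (3.1) give $|\hat W(\gamma)|^2-|\hat V(\gamma)|^2=O(\varepsilon\rho^{-4})$ for large $\rho$. Let $M\to\infty$. ∎

### 3.2. Profiles at infinity

A *profile* of $V$ along a sequence $\gamma_n\to\infty$ is a pointwise limit
$$U(\eta)=\lim_n|\gamma_n|^2\hat V(\gamma_n+\eta),\qquad\eta\in\Lambda.$$
Every sequence has a subsequence along which both $V$ and $W$ have profiles. Write $U_\eta=U(\cdot+\eta)$. For primitive $\alpha$, use the eigenvectors of Section 2.2 to define
$$E(U)=\sum_jU(-j\alpha)u_j,\qquad E^*(U)=\frac1{u^*\cdot u}\sum_j\overline{U(-j\alpha)}\,u_j^*.$$
For a unit vector $\omega$, let $R_\omega\xi=\xi-2(\xi\cdot\omega)\omega$.

**Proposition 3.4.** *Suppose that $\gamma_n^\circ\to\omega$ and $\alpha^\circ\cdot\omega^\perp\ne0$. Let $|\alpha|\operatorname{Im}\kappa$ be sufficiently large in terms of a lower bound for $|\alpha^\circ\cdot\omega^\perp|$. The following quantities have the same value for $V$ and $W$, each taken with its own profile along $\gamma_n$.*

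1. *If $R_\omega\alpha$ is not parallel to a lattice vector, the product $E(U)E^*(U)$.*
2. *If $R_\omega\alpha^\circ=\beta^\circ$ with $\beta$ primitive, and $\gamma_n\cdot\omega^\perp\to\tau$, the product*
$$\frac1{v^*\cdot v}\Big(\sum_lv_l^*E(U_{l\beta})\Big)\Big(\sum_lv_lE^*(U_{l\beta})\Big).$$
*Here $v,v^*$ are the eigenvectors for the direction $\beta$ at the quasimomentum $\kappa'$ given by*
$$|\beta|\kappa'=|\alpha|\kappa+\frac{\tau}{\alpha^\circ\cdot\omega^\perp}.$$

*Proof.* Take $\gamma=\gamma_n$ and the slice $k\cdot\alpha=|\alpha|^2\kappa$. Then $k/\rho$ converges to a nonzero real vector perpendicular to $\alpha$, and $(k+\gamma)/\rho$ converges to its image under $R_\omega$.

For fixed $\xi$, it follows that $G(\xi)\to0$ unless $\xi\in\mathbb Z\alpha$. On that line,
$$D(j\alpha)=z+|\alpha|^2j(j+2\kappa).$$
Likewise, $G(\gamma+\xi)\to0$ unless $\xi$ is parallel to $R_\omega\alpha$. In case 2, solving $k\cdot\alpha=|\alpha|^2\kappa$ and $2k\cdot\gamma+\rho^2=O(1)$ gives $(k+\gamma)\cdot\beta\to|\beta|^2\kappa'$.

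By Lemma 3.1, the part of $G$ where $r\ge R$ is small in $\ell^2$ when $R$ and $\rho$ are large. By (3.1), the paths meeting this part contribute an arbitrarily small amount to $\rho^2T_{\gamma0}$. Among the other paths, those jumping more than once between the neighbourhoods of $0$ and $\gamma$ contribute $O(\rho^{-6})$ to $T_{\gamma0}$.

Each remaining path consists of a piece near $0$, one jump, and a piece near $\gamma$. In the limit, $X=0$ and $X'=0$ become the eigenvalue equations of the Hill operators, and the two pieces sum to their eigenvectors. Hence
$$\rho^2T_{\gamma0}\to\sum_{j,l}v_l^*\,U(l\beta-j\alpha)\,u_j,\qquad N\to u^*\cdot u,\qquad N'\to v^*\cdot v,$$
where $v=v^*=\delta_0$ in case 1. The reverse entry $T_{0\gamma}$ is treated in the same way. So $\rho^4\mathcal I$ converges to the stated quantity, and Lemmas 3.2 and 3.3 finish the proof. ∎

### 3.3. Locating the singularities

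**Proposition 3.5.** *Let $d\in\{2,3\}$, and suppose that $|\gamma|^2\hat V(\gamma)=F(\gamma)+o(1)$ with $F$ real, bounded, and bounded away from zero. After a translation of $W$, we have*
$$\hat W(\gamma)=\hat V(\gamma)+o(|\gamma|^{-2})$$
*on every lattice plane through the origin.*

*Proof.* First let $d=2$. Choose an irrational direction $\omega$ such that no $R_\omega\alpha$ is parallel to a lattice vector. Only countably many directions are excluded. Choose profiles along a sequence with this direction. The profile $U$ of $V$ is real and bounded away from zero. By Lemma 3.3, the profile of $W$ is $fU$ with $|f|=1$. Proposition 3.4(1) applies to all translates of these profiles and to every $\alpha$.

The product $EE^*$ does not depend on the normalization of $u,u^*$, so we may take $\psi_\pm=y_1+m_\pm y_2$. These solutions and $\kappa$ are analytic in $\lambda$ off the half-line starting at the bottom of the spectrum. They extend continuously to the interior of each band from either side, and there $\psi_-=\overline{\psi_+}$. Therefore
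$$\Big|\sum_jU(\eta-j\alpha)u^V_j\Big|=\Big|\sum_j(fU)(\eta-j\alpha)u^W_j\Big|\qquad(\eta\in\Lambda)\tag{3.2}$$
whenever $\kappa$ is real and $u^V,u^W$ are unit eigenvectors for the same simple eigenvalue of $h(\kappa)$. The case $\kappa\in\frac12\mathbb Z$ follows by continuity.

Let $\xi=n\alpha$ be large, with $n\ge1$, and take $\kappa=-n/2$. For eigenvalues $n^2/4-z$ with $|z|\le1/2$, eliminate all coordinates except $0$ and $n$. The denominators are $j(j-n)+z$, so $\|G\|_2\|\hat q\|_2=O(1/|\xi|)$.

For both potentials the Fourier coefficient at $\xi$ has size $|\xi|^{-2}$. The argument for (3.1) therefore gives $T_{n0}=\hat q_n(1+o(1))$. The two diagonal entries agree, by path reversal and the symmetry $j\mapsto n-j$. So there are two simple eigenvalues. Up to phases, the upper and lower unit eigenvectors are
$$2^{-1/2}(\delta_0\pm\theta_\xi\delta_n)+o(1)\quad\text{in }\ell^1,$$
where $\theta_\xi$ is the phase of the Fourier coefficient at $\xi$.

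Insert these vectors into (3.2), square, and subtract. Since $U$ is real and $\theta^V_\xi=\pm1+o(1)$, we get
$$\operatorname{Re}\Big(\frac{\theta^W_\xi}{\theta^V_\xi}\cdot\frac{f(\eta-\xi)}{f(\eta)}\Big)\to1\qquad(\xi\to\infty),$$
uniformly in $\eta$. The number in parentheses has modulus one, so it also tends to $1$.

Comparing $\xi$ with $\xi+\xi_0$ shows that $f(\eta+\xi_0)/f(\eta)$ is independent of $\eta$ for every $\xi_0$. Thus $f$ is a constant times a character $\chi$, and $\theta^W_\xi/\theta^V_\xi=\chi(\xi)+o(1)$. With Lemma 3.3, this gives $\hat W=\chi\hat V+o(|\gamma|^{-2})$.

If $d=3$, Lemma 2.1 gives such a character on every lattice plane. Its value at $\xi\ne0$ is
$$\lim_{n\to\infty}\frac{\hat W((n+1)\xi)\,\hat V(n\xi)}{\hat V((n+1)\xi)\,\hat W(n\xi)},$$
which does not depend on the plane. Any two vectors lie in a plane, so these characters combine into one character of $\Lambda$. A translation removes it. ∎

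### 3.4. A cross ratio of resonances

The following proposition is the key step for Theorem A.

**Proposition 3.6.** *Suppose that both $\hat V$ and $\hat W$ have the form $a|\gamma|^{-2}+b|\gamma|^{-4}+o(|\gamma|^{-4})$ with $a\ne0$. Suppose also that $q^V_\alpha$ and $q^W_\alpha$ have the same function $s$ for every $\alpha$. Let $\alpha,\beta$ be primitive, possibly equal, with $\alpha\cdot\beta\ge0$. If $|\alpha|\kappa=|\beta|\kappa'$ has large imaginary part, then*
$$\mathcal M^V_\alpha(\kappa)\,\mathcal M^V_\beta(\kappa')=\mathcal M^W_\alpha(\kappa)\,\mathcal M^W_\beta(\kappa').$$
*Here $\mathcal M$ is regarded as a function of the quasimomentum.*

*Proof.* Choose $\omega\perp\alpha^\circ+\beta^\circ$, so that $R_\omega\alpha^\circ=\beta^\circ$. By Dirichlet's approximation theorem, we can let $\gamma\to\infty$ with $\gamma^\circ\to\omega$ and $\gamma\cdot\omega^\perp\to0$.

Fix an integer $J\ge1$. For $j,l\in\{0,J\}$, consider the resonance between $j\alpha$ and $\gamma+l\beta$. That is, apply Section 3.1 with $k+j\alpha$ and $\gamma+l\beta-j\alpha$ in place of $k$ and $\gamma$. We keep the original indexing of $\Lambda$, so $z=D(j\alpha)$ and $z'=D(\gamma+l\beta)$. Put
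$$\kappa(k)=\frac{k\cdot\alpha}{|\alpha|^2},\qquad\kappa'(k)=\frac{(k+\gamma)\cdot\beta}{|\beta|^2}.$$
Choose four slices as follows.

- For $(0,0)$ and $(0,J)$, fix $\kappa(k)=\kappa$.
- For $(J,0)$, fix $\kappa'(k)$ at its value at the crossing point of $V$ for $(0,0)$.
- For $(J,J)$, fix $\kappa(k)$ at its value at the crossing point of $V$ for $(J,0)$.

On these slices, $k$ varies by $O(1/\rho)$, and $\kappa'(k)\to\kappa'$. Let $\mathcal I_{jl}$ be the resulting four values of $\mathcal I$. Constants may now depend on $J$.

*Step 1: expansion of $\mathcal I_{jl}$.* Let $\Lambda_1$ and $\Lambda_2$ consist of the lattice points within $\rho/10$ of $0$ and of $\gamma$, respectively. Let $\Lambda_3$ be the rest. Define
$$u=\sum_{n\ge0}(-G1_{\Lambda_1}V)^n\delta_{j\alpha},\qquad v=\sum_{n\ge0}(-G1_{\Lambda_2}V)^n\delta_{\gamma+l\beta}.$$
Define $u^*,v^*$ with the transpose of $V$. Write $[u]=\sum_\xi u(\xi)=1+O(\varepsilon)$, and similarly for the other three vectors.

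By (3.1), $|(Vu)(\xi)|\le C\langle\xi\rangle^{-2}$. Together with Lemma 3.1, this gives
$$\begin{gathered}|u(\xi)|\le C\langle\xi\rangle^{-2}|G(\xi)|\quad(\xi\ne j\alpha),\\ \sum_{\xi\in\Lambda_1,\ |\xi|\ge R}\frac{|G(\xi)|}{\langle\xi\rangle}\le\frac CR+\frac{C\log^2\rho}\rho,\qquad\sum_{\xi\notin\Lambda_1}\frac{|G(\xi)|}{|\xi|^2}\le\frac{C\log\rho}{\rho^2}.\end{gathered}\tag{3.3}$$
In particular, the first moments of $u$ are bounded and have uniformly small tails. The same estimates hold around $\gamma$.

Closed paths from $j\alpha$ that leave $\Lambda_1$ contribute $O(\rho^{-4}\log\rho)$, by (3.1) and (3.3). Using Cauchy's estimate for the derivative, we obtain
$$X=z+(Vu)(j\alpha)+o(\rho^{-2}),\qquad N=u^*\cdot u+o(\rho^{-2}).\tag{3.4}$$

Now consider a path from $j\alpha$ to $\gamma+l\beta$. Compare its first vertex $\xi$ outside $\Lambda_1$ with its last vertex $\xi'$ outside $\Lambda_2$. There are three cases.

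**(a)** *The vertex $\xi$ comes strictly before $\xi'$.* These paths contribute at most
$$C\sum_{\xi\notin\Lambda_1,\ \xi'\notin\Lambda_2}\frac{|G(\xi)|\,|G(\xi')|}{|\xi|^2\langle\xi-\xi'\rangle^2|\xi'-\gamma|^2}=o(\rho^{-4}).$$
To see this when $\xi\in\Lambda_3$, sum over $\xi$ by Cauchy–Schwarz and Lemma 3.1, which gives $O(\rho^{-5/2}\log^{1/2}\rho)$. Then sum over $\xi'$ by (3.3). The case $\xi'\in\Lambda_3$ is symmetric. Otherwise $|\xi-\xi'|\asymp\rho$, and the sum is $O(\rho^{-6}\log^2\rho)$.

**(b)** *The two vertices occupy the same position in the path.* The path then has exactly one vertex in $\Lambda_3$. For $\xi\in\Lambda_3$, we have
$$(Vu)(\xi)=\sum_\eta\hat V(\xi-\eta)u(\eta)=\hat V(\xi)\big([u]+O(\rho^{-1/3})\big).$$
For $|\eta|\le|\xi|/2$, this uses $\hat V(\xi-\eta)-\hat V(\xi)=O(\langle\eta\rangle|\xi|^{-3})$. For the other $\eta$, it uses (3.3), Cauchy–Schwarz and Lemma 3.1. The analogous formula holds for $v^*$. So these paths contribute $-[u][v^*]S+o(\rho^{-4})$, where
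$$S=\sum_{\xi\in\Lambda_3}\hat V(\gamma-\xi)G(\xi)\hat V(\xi)=O(\rho^{-4}\log\rho).$$
Between the four slices, $G$ changes on $\Lambda_3$ by a factor $1+O(1/\rho)$. Hence $S$ is independent of $j,l$ up to $o(\rho^{-4})$.

**(c)** *The path jumps directly from $\Lambda_1$ to $\Lambda_2$ and stays there.* These paths contribute
$$\sum_{\eta,\eta'}v^*(\gamma+\eta')\,\hat V(\gamma+\eta'-\eta)\,u(\eta).$$
By Taylor's formula,
$$\rho^4\Big(\hat V(\gamma+\eta'-\eta)-\frac{\hat V(\gamma+\eta')\hat V(\gamma-\eta)}{\hat V(\gamma)}\Big)=O(\langle\eta\rangle\langle\eta'\rangle)$$
for $|\eta|,|\eta'|\le\rho/10$. For fixed $\eta,\eta'$, the left side tends to $2a\,\eta\cdot R_\omega\eta'$, because the Hessian of $\log|\gamma|^{-2}$ is asymptotic to $-2\rho^{-2}R_\omega$. By (3.3), we may pass to the limit under the sum.

As in Proposition 3.4, $u$ converges to a Hill eigenvector supported on $\mathbb Z\alpha$, with eigenvalue $\lambda(\kappa+j)$. Let $p_j$ be the limit of $\sum_nnu(n\alpha)/[u]$. Define $p_j^*,p_l',p_l'^*$ in the same way from $u^*,v,v^*$, measuring the last two from $\gamma$ along $\beta$. Put
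$$A=\sum_\eta\hat V(\gamma-\eta)u(\eta),\qquad B^*=\sum_\eta v^*(\eta)\hat V(\eta).$$
Then $A=\hat V(\gamma)([u]+O(1/\rho))$, and similarly for $B^*$. Since $\alpha\cdot R_\omega\beta=|\alpha||\beta|$, the three cases add up to
$$T_{\gamma+l\beta,\,j\alpha}=\frac{AB^*}{\hat V(\gamma)}\Big(1-\frac S{\hat V(\gamma)}+\frac{2|\alpha||\beta|}{\rho^2}\,p_jp_l'^*+o(\rho^{-2})\Big).$$

The reverse entry has the same form, with $u^*,v,\overline{\hat V}$ in place of $u,v^*,\hat V$. Call its factors $A^*$ and $B$. Set $\mathcal A=AA^*/(u^*\cdot u)$ and $\mathcal B=BB^*/(v^*\cdot v)$. Then
$$\mathcal I_{jl}=C_\gamma\,\mathcal A\,\mathcal B\,\Big(1+\frac{2|\alpha||\beta|}{\rho^2}\big(p_jp_l'^*+p_j^*p_l'\big)+o(\rho^{-2})\Big),\tag{3.5}$$
where $C_\gamma\ne0$ is independent of $j,l$.

*Step 2: $\mathcal A$ depends only on $j$, and $\mathcal B$ only on $l$, up to a factor $1+o(\rho^{-2})$.* Let $\perp$ denote the component perpendicular to $\alpha$. For fixed $j$, the vector $u$ depends on $z$, $\kappa(k)$ and $k_\perp$ through
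$$D(\xi)=z+(k+\xi)^2-(k+j\alpha)^2.$$
Since $|k_\perp|\asymp\rho$, Lemma 3.1 gives, for $\xi\in\Lambda_1\setminus\mathbb Z\alpha$,
$$\rho|\xi_\perp|\le C\big(|D(\xi)|+\langle\xi\rangle^2\big)\le C\langle\xi\rangle|D(\xi)|.$$
A change of $k_\perp$ by $O(1/\rho)$ therefore changes $G(\xi)$ by $O(\rho^{-2}\langle\xi\rangle|G(\xi)|)$. It does not change $G$ on $\mathbb Z\alpha$. By the resolvent identity, the resulting change of $u$ in $\ell^1$ is at most
$$C\rho^{-2}\sum_{\xi\in\Lambda_1\setminus\mathbb Z\alpha}\frac{|G(\xi)|}{\langle\xi\rangle}=o(\rho^{-2}).$$
The last equality holds because each fixed term tends to zero and (3.3) controls the tail.

The resolvent identity also shows that $u$ is Lipschitz in $\kappa(k)$ and $z$, with constants $O(1)$ and $O(\varepsilon)$. Combine these facts with $X=0$ and (3.4). Between two crossing points with the same $j$, both $z$ and $\log\mathcal A$ change by
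$$O\big(|\text{change in }\kappa(k)|\big)+o(\rho^{-2}).\tag{3.6}$$
The same statement holds for $l$, $z'$, $\mathcal B$ and $\kappa'(k)$.

By construction, $\kappa(k)$ depends only on $j$, and $\kappa'(k)$ agrees at $(0,0)$ and $(J,0)$. It remains to compare $\kappa'(k)$ at $(0,J)$ and $(J,J)$. If $\alpha=\beta$, then $\kappa'(k)-\kappa(k)$ is constant, and all four values agree.

Otherwise, $\kappa(k)$ and $\kappa'(k)$ are coordinates for $k$, and
$$z'-z=(k+\gamma+l\beta)^2-(k+j\alpha)^2=\ell_j(\kappa(k))+\ell_l'(\kappa'(k))$$
for affine functions $\ell_j,\ell_l'$. The slope of $\ell_l'$ has size $\rho$, because $\omega$ is parallel to $\alpha^\circ-\beta^\circ$. Take the alternating sum of this identity over the four crossing points and use (3.6). If $\delta$ is the difference in question, we find
$$c\rho|\delta|\le C|\delta|+o(\rho^{-2}).$$
Thus $\delta=o(\rho^{-2})$, which proves Step 2 for $V$. The crossing points of $W$ differ from those of $V$ by $O(\rho^{-4})$, so (3.6) proves it for $W$ as well.

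*Step 3: the limit.* By (3.5) and Step 2,
$$\frac{\rho^2}{2|\alpha||\beta|}\log\frac{\mathcal I_{00}\mathcal I_{JJ}}{\mathcal I_{J0}\mathcal I_{0J}}\longrightarrow(p_J-p_0)(p_J'^*-p_0'^*)+(p_J^*-p_0^*)(p_J'-p_0').$$
This limit is the same for $V$ and $W$, since Lemma 3.2 gives $\mathcal I^W_{jl}/\mathcal I^V_{jl}=1+O(\rho^{-4})$.

At $\lambda(\kappa+j)$ we have $m_+=i(\kappa+p_j)$ and $m_-=-i(\kappa+p_j^*)$. Let $\nabla$ denote the value at $J$ minus the value at $0$, and use primes for the direction $\beta$. The limit is then
$$\nabla m_+\nabla m_-'+\nabla m_-\nabla m_+'=\tfrac12\nabla\mathcal M\,\nabla\mathcal M'-\tfrac12\nabla(m_+-m_-)\,\nabla(m_+'-m_-').$$
By (2.2), the last term is the same for $V$ and $W$. Hence so is $\nabla\mathcal M\,\nabla\mathcal M'$. Letting $J\to\infty$ proves the proposition. ∎

### 3.5. Proof of Theorem A

Let $W\in L^2$ be real and Floquet isospectral to $V$. Translate it as in Proposition 3.5. By Lemma 2.1, we may apply the planar results in any lattice plane.

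In such a plane, every profile of $V$ or $W$ is the constant $a$. Proposition 3.4(1) and (2.2) therefore show that $q_\alpha^V$ and $q_\alpha^W$ have the same function $s$ for every $\alpha$.

The series $\sum_{n\ne0}n^{-2}e^{int}$ and $\sum_{n\ne0}n^{-4}e^{int}$ are even, continuous, and polynomial on $(0,2\pi)$. So $q=q_\alpha^V$ and $\tilde q=q_\alpha^W$ satisfy the hypotheses of Lemma 2.3. Within each plane,
$$\|q\|_{H^3(0,2\pi)}+\|\tilde q\|_{L^2}\le C|\alpha|^{-4},\qquad\|\check q-q\|_{H^4(\mathbb T)}\le C|\alpha|^{-7}.$$
It follows that
$$\sum_n|n\alpha|^8\,|\hat W(n\alpha)-\hat V(n\alpha)|^2$$
is finite for every $\alpha$ and is $O(|\alpha|^{-2})$ for large $\alpha$. Thus $\hat W-\hat V=o(|\gamma|^{-4})$ on each plane, and Proposition 3.6 applies.

Taking $\alpha=\beta$ gives $(\mathcal M^W_\alpha)^2=(\mathcal M^V_\alpha)^2$. By analyticity, $\mathcal M^W_\alpha=\epsilon_\alpha\mathcal M^V_\alpha$ with $\epsilon_\alpha=\pm1$. Now take a plane containing two given directions $\alpha$ and $\beta$, replacing $\beta$ by $-\beta$ if necessary. Proposition 3.6 gives $\epsilon_\alpha\epsilon_\beta=1$ whenever neither $\mathcal M^V_\alpha$ nor $\mathcal M^V_\beta$ vanishes identically.

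So one sign works for all directions. After replacing $V$ by $V(-x)$ if necessary, this sign is $+1$. The residues of $\mathcal M$ and the values of $\mathcal D$ then show that all the numbers $\nu_n$ agree. By Lemma 2.2, $q_\alpha^W=q_\alpha^V$ for every $\alpha$. Hence $W=V$. ∎

### 3.6. Proof of Theorem B

The function $F$ is almost periodic, and it is real because $V$ is even. Translate $W$ as in Proposition 3.5. Fix a primitive $\alpha$, work in a lattice plane containing it, and take $\operatorname{Im}\kappa$ large.

In this plane, $V$ and $W$ have the same profiles, all lying in the uniform closure $\mathcal H$ of the translates of $F$. The almost periods of $F$ of any given accuracy are relatively dense. Consequently, every $U\in\mathcal H$ is a profile along a sequence with any prescribed limiting direction. Proposition 3.4(1) gives
$$E^V(U)E^{V*}(U)=E^W(U)E^{W*}(U),\qquad U\in\mathcal H.\tag{3.7}$$

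We claim that, for every $\eta$ and every primitive $\xi$, the quantity
$$E(F_{\eta+\xi})E^*(F_\eta)+E(F_\eta)E^*(F_{\eta+\xi})\tag{3.8}$$
is also the same for $V$ and $W$.

Fix $\varepsilon'>0$, and complete $\xi$ to a basis $\xi,\xi'$ with $\alpha\cdot\xi'>0$. Let $\beta=\xi+n\xi'$, where $n\to\infty$ through values for which $n\xi'$ is an $\varepsilon'$-almost period. Then $\beta$ is primitive. For $\omega\perp\alpha^\circ+\beta^\circ$ and large $n$, we have $|\alpha^\circ\cdot\omega^\perp|\ge2^{-1/2}$. So Proposition 3.4(2) applies with a threshold independent of $\beta$.

By relative density, we can choose its sequence within a bounded distance of any prescribed line parallel to $\omega$, with profile $U$ within $\varepsilon'$ of $F_\eta$. Choose the line so that $\operatorname{Re}\kappa'=-\frac12+O(1/|\beta|)$. Then $|1+2\kappa'|\asymp1/|\beta|$, with constants depending on $\varepsilon'$ and $\kappa$.

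The denominators for the direction $\beta$ are $l(l+2\kappa')$, and only $l=1$ gives a small one. For both potentials, therefore,
$$v,\ v^*=\delta_0-\frac{F(\beta)}{|\beta|^4(1+2\kappa')}\,\delta_1+o(|\beta|^{-3})\quad\text{in }\ell^1.$$
The displayed coefficient has size $|\beta|^{-3}$. Insert these expansions into Proposition 3.4(2). The leading terms cancel by (3.7). The next terms show that
$$E(U_\beta)E^*(U)+E(U)E^*(U_\beta)$$
agrees for $V$ and $W$ up to $o(1)$. Since $U_\beta$ is within $2\varepsilon'$ of $F_{\eta+\xi}$, letting $n\to\infty$ and then $\varepsilon'\to0$ proves the claim.

Because $V$ is even, $u^*=u$ for $V$. So $E^{V*}=E^V/(u\cdot u)$ on $\mathcal H$. These functions have no zeros there, since $u$ is close to $\delta_0$ and $\inf|F|>0$. Put $r_\eta=E^W(F_\eta)/E^V(F_\eta)$. Equations (3.7) and (3.8) give
$$\frac{r_{\eta+\xi}}{r_\eta}+\frac{r_\eta}{r_{\eta+\xi}}=2.$$
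Hence $r_\eta$ is a constant $r$.

We have
$$E(F_\eta)=\sum_jZ_je^{-i\eta\cdot x_j}\sum_nu_ne^{in\alpha\cdot x_j}.$$
Its mean over $\eta$ in the plane is $Z\psi_+(0)$, where $Z$ is the sum of those $Z_j$ whose characters are trivial on the plane. This sum includes $Z_1$, so $Z\ne0$. Taking means gives $\psi_+^W(0)=r\psi_+^V(0)$. By (3.7), the same argument gives
$$\frac{\psi_-^W(0)}{u^{W*}\cdot u^W}=r^{-1}\frac{\psi_-^V(0)}{u^{V*}\cdot u^V}.$$
By (2.2), $q_\alpha^V$ and $q_\alpha^W$ have the same function $s$.

Finally, $q_\alpha^V$ is even, so its numbers $\nu_n$ equal $\pm1$. Equality of the discriminants forces the same values for $q_\alpha^W$. Lemma 2.2 gives $q_\alpha^W=q_\alpha^V$. Since $\alpha$ was arbitrary, $W=V$. ∎

## 4. The Discrete Setting

### 4.1. Operators on $\mathbb Z^d$

Let $\Delta$ be the adjacency operator of $\mathbb Z^d$, and let $V$ be a complex potential with periods $q_1,\dots,q_d$. Let $\mathcal G=\{\chi\in(\mathbb C^*)^d:\chi_j^{q_j}=1\}$. In the Fourier basis, the Floquet matrix of $\Delta+V$ with multipliers $w_j^{q_j}$ is
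$$\big(\mathcal E(\chi w)\delta_{\chi\chi'}+\hat V(\chi/\chi')\big)_{\chi,\chi'\in\mathcal G},\qquad\mathcal E(w)=\sum_j(w_j+w_j^{-1}).$$
Its characteristic polynomial is a Laurent polynomial in $w$. Floquet isospectrality therefore extends from the unit torus to all $w\in(\mathbb C^*)^d$.

### 4.2. Proof of Theorem C

If some $q_j>3$, a nonzero potential Floquet isospectral to $0$ exists by [CFK, Theorem B]. Suppose that all $q_j\le3$ and that $V$ is Floquet isospectral to $0$.

Set $w_j=i$ whenever $q_j\le2$. These coordinates then contribute nothing to $\mathcal E(\chi w)$. Let $\mathcal K$ be the subgroup of elements of $\mathcal G$ supported on them. Fix $\psi\in\mathcal G$ with $\psi^3=1$, let $S=\{j:\psi_j\ne1\}$, and put $\mathcal G'=\langle\psi\rangle\mathcal K$. These subgroups cover $\mathcal G$, so it suffices to prove that $\hat V=0$ on $\mathcal G'$.

We will send $w$ to infinity so that $\mathcal E(\chi w)-\mathcal E(w)$ stays bounded for $\chi\in\mathcal G'$ and diverges for all other $\chi$. Subtract $\mathcal E(w)$ from the Floquet matrix, and divide its characteristic polynomial by the divergent diagonal entries. The limit is the characteristic polynomial of the limiting principal submatrix on $\mathcal G'$. That polynomial must be the same for $V$ and $0$.

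First suppose $|S|\ne1$. For $q_j=3$, set $w_j^{-1}=\tau c_j$ if $\psi_j=e^{-2\pi i/3}$, and set $w_j=\tau c_j$ otherwise. Choose the nonzero numbers $c_j$ generically subject to $\sum_{j\in S}c_j=0$.

As $\tau\to\infty$, the difference $\mathcal E(\chi w)-\mathcal E(w)$ tends to zero for $\chi\in\mathcal G'$ and diverges otherwise. So convolution by $\hat V$ on $\mathcal G'$ is nilpotent. A convolution on a finite abelian group is diagonalizable, so $\hat V=0$ on $\mathcal G'$.

Now suppose $S=\{j\}$. Keep $w_j$ fixed, and send the other coordinates of period $3$ to infinity along a generic ray. Up to a scalar shift, the submatrix on $\mathcal G'$ is similar to a direct sum of $|\mathcal K|$ one-dimensional Floquet matrices of period $3$. A summand with potential $(v_1,v_2,v_3)$ has characteristic polynomial
$$\prod_{n=1}^3(v_n-\lambda)-\sum_{n=1}^3(v_n-\lambda)+w_j^3+w_j^{-3}.$$
The product of these polynomials is $(-\lambda^3+3\lambda+w_j^3+w_j^{-3})^{|\mathcal K|}$. Viewing them as polynomials in $w_j^3+w_j^{-3}$, we see that each equals the repeated factor. Thus all elementary symmetric functions of $v_1,v_2,v_3$ vanish. Every summand has zero potential, so again $\hat V=0$ on $\mathcal G'$. ∎

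### 4.3. A comment on the remaining cases

We have not solved $(*)$ for all potentials. Our arguments need the slowly decaying Fourier coefficients of a singularity, so they do not apply to smooth potentials. Among crystals with several nuclei, they leave open those without a centre of inversion, such as zincblende. They also leave open those whose structure factor vanishes somewhere, such as diamond. In the discrete setting, Theorem C treats all rectangular period lattices but not general sublattices of $\mathbb Z^d$.
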